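# The limit law for the injective norm of Gaussian tensors and the geometric entanglement of random states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting distribution of the injective norm of a real or complex Gaussian tensor in $(\mathbb F^d)^{\otimes p}$, $p\ge3$, as $d^p\to\infty$ in any manner. The limit is Gumbel, with an explicit centring given by an expected Euler characteristic. This yields the typical value and the fluctuations of the geometric entanglement of a Haar random state, for few large subsystems, many qubits, and every regime in between.

## 1. The problem and the result

Let $\mathbb F=\mathbb R$ or $\mathbb C$, with $\beta=1$ or $2$ respectively. Let $p\ge3$ and $d\ge2$, and put
$$b=\beta/2,\qquad n=d-1,\qquad N=pn .$$
Let $T\in(\mathbb F^d)^{\otimes p}$ have independent standard $\mathbb F$-Gaussian entries, with $\mathbb E|T_{i_1\dots i_p}|^2=1$. We view $T$ as a multilinear form and set
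$$\|T\|=\max_{|x_1|=\dots=|x_p|=1}|T(x_1,\dots,x_p)|,\qquad M=\|T\|^2 .$$
For $\mathbb F=\mathbb C$, the normalised tensor $\psi=T/\|T\|_2$ is a Haar random state. Its geometric entanglement is $\mathrm{GE}(\psi)=-\log_2\|\psi\|^2$. For $p=2$, $M$ is the largest eigenvalue of a Wishart matrix, whose location and fluctuations are classical. The problem is to find them for $p\ge3$.

### Previous results

- Gross, Flammia and Eisert [8] showed that most $p$-qubit states have $\mathrm{GE}\ge p-2\log_2p-3$. Net arguments give the order of $\|\psi\|$ up to constants [1, §8.5]. Fitter, Lancien and Nechita [7] estimated the constants numerically.
- Dartois and McKenna [5] proved Kac–Rice upper bounds over both fields, for fixed $p$ and for fixed $d$; see also [6]. For fixed $p$ their bound is $M\le(E_p+o(1))d$, with $E_p$ as in (3) below. They left its tightness open.
- For **real** tensors and fixed $p$, Bates and Sohn [4] proved the matching first-order lower bound. Subag [11] had found the value assuming convergence of the free energy.
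- For a different model, real **symmetric** tensors of fixed order, Subag [10] and Subag and Zeitouni [12] obtained Gumbel fluctuations.

### The approach

Taylor and Worsley [14] write a multivariate statistic as the maximum of a scalar field over spheres of directions. They then compute the expected Euler characteristic of its excursion set by a product formula. They use the result as a tail approximation in fixed dimension. We extend the product formula to complex directions, and prove that in high dimension it determines the whole distribution.

Let $X=(\mathbb{FP}^{n})^p$. For $u>0$, let $\chi(u)$ be the expected Euler characteristic of $\{x\in X:|T(x)|^2\ge u\}$. For $\mathbb F=\mathbb R$, the formula of [14, §3.4] (see also [9]) reads
$$\chi(a^2)=2^{1-p}\sum_m\mu_m\Big(\frac{-1}{\sqrt{2\pi}}\frac{d}{da}\Big)^m\bar\Phi(a),\qquad \sum_m\mu_mt^m=\Big(\sum_k\mu_k(S^n)t^k\Big)^p. \tag{1}$$
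Here $\bar\Phi$ is the normal tail and $\mu_k(S^n)$ are the intrinsic volumes of the sphere. For $\mathbb F=\mathbb C$ we prove, with $L_m$ the Laguerre polynomials,
$$\chi(u)=e^{-u}\sum_m(-1)^m m!\,\mu_mL_m(u),\qquad \sum_m\mu_mt^m=\Big(\sum_{k=0}^n\binom d{k+1}\frac{t^k}{k!}\Big)^p. \tag{2}$$

Let $u_*$ be the largest solution of $\chi(u)=1$; it exists when $d^p$ is large. Define
$$E_p=\min_{k>0}\ p\Big(1+\frac pk\Big)\log(1+k),\qquad \alpha=\frac{\kappa}{p+\kappa}, \tag{3}$$
where $\kappa$ is the minimiser. For example, $E_3\approx8.237$.

**Theorem 1.** Let $d^p\to\infty$ in any manner, with $p\ge3$ and $d\ge2$. Then $b\alpha(M-u_*)$ converges in total variation to the Gumbel law, whose distribution function is $\exp(-e^{-t})$. For $u=u_*+O(1)$,
$$\mathbb P(M\le u)=e^{-\chi(u)}+o(1).$$
Moreover $u_*=(1+o(1))(d-1)E_p$.

**Corollary 2.** For a Haar random state $\psi\in(\mathbb C^d)^{\otimes p}$, the variable $\alpha(d^p\|\psi\|^2-u_*)$ converges in distribution to the Gumbel law. In particular, with errors tending to zero in probability,
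$$\mathrm{GE}(\psi)=(p-1)\log_2d-\log_2E_p+o(1)\qquad(p\text{ fixed},\ d\to\infty),$$
$$\mathrm{GE}(\psi)=p-\log_2p-\log_2\big(\log p+\log\log p+o(1)\big)\qquad(d=2,\ p\to\infty).$$

To my knowledge the limit law is new in every regime, over both fields. So is the tightness of the Dartois–McKenna bound for complex tensors of fixed order.

The proof conditions $T$ to have a critical point at a given height. We show that this point is the global maximum with nearly the same probability that an unconditioned tensor stays below that height. This gives a differential equation for the law of $M$.

**Conventions.** By passing to subsequences, we assume that each of $p$ and $d$ is either constant or tends to infinity. Thus $N\to\infty$. The constants $C,c>0$ do not depend on $p$ or $d$. "Whp" means with probability tending to one.

## 2. Critical points and the product formula

Fix unit vectors $x_i$, and let $z\in\bigoplus_ix_i^\perp\cong\mathbb F^N$. Expand
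$$T(x_1+z_1,\dots,x_p+z_p)=a+g(z)+\tfrac12B(z,z)+\cdots. \tag{4}$$
We call $(a,g)$ the *jet* at $x$. The terms $a,g,B$ are independent, and $(a,g)$ is standard Gaussian. The symmetric matrix $B$ has zero diagonal $n\times n$ blocks, and independent standard entries above these blocks.

Let $H$ be the real symmetric $\beta N\times\beta N$ matrix of the form $\operatorname{Re}B(z,z)$. Let $H_a$ be that of $\operatorname{Re}(\bar aB(z,z)/|a|)$.

Dividing (4) by $\prod_i(1+|z_i|^2)^{1/2}$ shows that a point with $a\ne0$ is critical for $|T|$ exactly when $g=0$. The Hessian there is $H_a-|a|$.

We use the Kac–Rice formula [2, Ch. 6] in the following form. Let $S$ be a Gaussian tensor, possibly noncentred or degenerate, whose jet has a density $\varphi_x$ for each $x$ in an open set $O\subset X$. Then for measurable weights $\Phi\ge0$,
$$\mathbb E\sum_{x\in O:\,g=0,\,a\neq0}\Phi(x,S)=\int_O\int_{\mathbb F}\varphi_x(a,0)\,\mathbb E\big[|\det(|a|-H_a)|\,\Phi(x,S)\,\big|\,\text{jet}=(a,0)\big]\,da\,dx. \tag{5}$$

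Put
$$f(v)=\Big(\frac{b^{bn}\Gamma(b)}{\Gamma(bd)}\Big)^p\ \frac{b^bv^{b-1}e^{-bv}}{\Gamma(b)} .$$
The first factor is the volume of $X$ times the density of $g$ at $0$. The second is the density of $|a|^2$. Morse theory and (5) give
$$\chi(u)=\int_u^\infty f(v)\,\mathbb E\det(\sqrt v-H)\,dv. \tag{6}$$

Fix unit vectors $y=(y_1,\dots,y_p)$. Let $T^v$ be obtained from $T$ by replacing its jet at $y$ with $(\sqrt v,0)$. Then $T^v$ has the law of $T$ conditioned on that jet. Unless stated otherwise, $H$ now refers to the point $y$, where it is the same for $T$ and $T^v$.

A norm is differentiable almost everywhere, so $|T|$ almost surely has a unique maximiser in $X$. Counting global maximisers in (5), as in [2, 13], shows that $F(v)=\mathbb P(M\le v)$ has density
$$F'(v)=f(v)\,\mathbb E\big[|\det(\sqrt v-H)|\,\mathbf 1\{\|T^v\|^2\le v\}\big]. \tag{7}$$

**Proof of (2).** For a complex symmetric matrix $A$, put $P_A(v)=\det(v-AA^*)$. Then $\det(\sqrt v-H)=P_B(v)$. We use the familiar heat flow for expected characteristic polynomials.

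Let $S$ be a complex symmetric Gaussian matrix with variance $1$ off the diagonal and $2$ on it. Let $\mathcal A$ be the generator of $t\mapsto A+\sqrt tS$. We claim that
$$\mathcal AP_A=-\mathcal DP_A,\qquad \mathcal D=v\partial_v^2+2\partial_v .$$
Both sides are invariant under unitary congruence. By the Takagi factorisation we may therefore take $A=\operatorname{diag}(\lambda_j)$ with $\lambda_j\ge0$. The entry $(j,j)$ contributes $-2\prod_{l\ne j}(v-\lambda_l^2)$ to $\mathcal AP_A$. The entry $(j,k)$, $j<k$, contributes $-2v\prod_{l\neq j,k}(v-\lambda_l^2)$. These sum to $-\mathcal DP_A$.

Hence $\mathbb EP_{A+\sqrt tS}=e^{-t\mathcal D}P_A$. Let $S'$ be an independent copy of the block diagonal part of $S$. Then
$$\mathbb EP_{\sqrt tS+\sqrt sS'}=e^{-t\mathcal D}\big[(e^{-s\mathcal D}v^n)^p\big].$$
By Wick's formula, the left side is a polynomial in the covariance $t\operatorname{Cov}S+s\operatorname{Cov}S'$. Since $\operatorname{Cov}B=\operatorname{Cov}S-\operatorname{Cov}S'$, we obtain
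$$\mathbb EP_B=e^{-\mathcal D}[(e^{\mathcal D}v^n)^p].$$
Finally,
$$e^{\mathcal D}v^n=n!\sum_k\binom d{k+1}\frac{v^k}{k!},\qquad e^{-\mathcal D}v^m=(-1)^mm!L_m^{(1)}(v),\qquad (e^{-v}L_m)'=-e^{-v}L_m^{(1)}.$$
Substituting in (6), with $f(v)=e^{-v}/(n!)^p$, gives (2). ∎

## 3. Asymptotics of the Euler characteristic

### The constants

The function minimised in (3) has derivative $-ph(k)/k^2$, where
$$h(k)=p\log(1+k)-\frac{k(p+k)}{1+k},\qquad h(0)=0,\qquad h'(k)=\frac{k(p-2-k)}{(1+k)^2}.$$
So $\kappa$ is the unique positive zero of $h$, and $\kappa>p-2$. Therefore
$$E_p=\frac{(p+\kappa)^2}{1+\kappa}>4(p-1),\qquad \tfrac14<\alpha<1 .$$
From (3) we get $p\log(1+p)\le E_p\le p^2$. Taking $k=p\log p$ then shows that $E_p\sim p\log p$ as $p\to\infty$.

Define
$$\Delta_p=\frac{p-2}{4(p-1)}\ge\frac18,\qquad E_p^\sharp=\frac{p\log(p-1)}{2\Delta_p}.$$
The number $E_p^\sharp$ is the value of the function in (3) at $k=p(p-2)$. At this point $h=p(2\log t-t+1/t)<0$, where $t=p-1$. Hence $E_p<E_p^\sharp$. Also $E_p/E_p^\sharp\to1/2$.

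We can therefore fix absolute constants $\tau,\varepsilon>0$ such that, for all $p\ge3$,
$$2\sqrt{p-1}\le(1-3\tau)\sqrt{E_p},\qquad E_p\le(1-3\varepsilon)E_p^\sharp. \tag{8}$$
Put $u_0=nE_p$, so that $N\log p\le u_0\le dp^2$.

### The determinant

Put $\sigma^2=(p-1)n$. Then $\mathbb EH^2=\sigma^2I$, and the covariance matrix of the entries of $H$ has norm at most $2$.

We use the following case of [3, Theorem 2.10]. Suppose centred self-adjoint Gaussian matrices $G$ of size $m\to\infty$ satisfy $\mathbb EG^2=I$, and the covariance matrix of their entries has norm $o((\log m)^{-3})$. Then, in probability, $\|G\|\to2$ and the spectral distribution tends to the semicircle law $\mu_{sc}$.

This applies to $H/\sigma$. By (8), the event
$$\mathcal G=\{\|H\|\le(1-2\tau)\sqrt{u_0}\}$$
holds whp. With $\lambda_j$ the eigenvalues of $H$, define for $v\ge(1-\tau)^2u_0$
$$D(v)=\prod_j\max\big(|\sqrt v-\lambda_j|,\ \tau\sqrt{u_0}\big),\qquad \rho(v)=f(v)\,\mathbb ED(v).$$
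We always have $D(v)\ge|\det(\sqrt v-H)|$. On $\mathcal G$ we have $D(v)=\det(\sqrt v-H)$ and $\|H\|\le(1-\tau)\sqrt v$.

Write $\det_+A=\det A\cdot\mathbf 1\{A\succeq0\}$.

**Lemma 3.** The following hold uniformly in $v\ge(1-\tau)^2u_0$.

(a) $\mathbb ED^2\le C(\mathbb ED)^2$, and $\chi(v)=(1+o(1))\int_v^\infty\rho$.

(b) $(\log\rho)'(v)\le-2b\Delta_p+o(1)$.

(c) $u_*\sim u_0$, and $\rho(u_*+t)=b\alpha e^{-b\alpha t}+o(1)$ for bounded $t$.

(d) Let $H'$ be obtained from $H$ by deleting one $\mathbb F$-coordinate from each block. Then $v^{bp}\,\mathbb E\det_+(\sqrt v-H')\le C^p\,\mathbb ED(v)$.

**Proof.** (a) By the Hoffman–Wielandt inequality, $\log D$ is a Lipschitz function of $T$ with constant $C\sqrt{N/u_0}\le C$. Gaussian concentration gives the moment bound, and shows that $\log D-\log\mathbb ED$ is tight. By Cauchy–Schwarz,
$$\mathbb E[D\mathbf 1_A]\le C\,\mathbb P(A)^{1/2}\,\mathbb ED\qquad\text{for every event }A. \tag{9}$$
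Apply this to $A=\mathcal G^c$ in (6).

(b) Write $v=n(p+k)^2/(1+k)$ with $k>p-2$. The standard semicircle integrals are
$$\int\frac{d\mu_{sc}(t)}{\sqrt v-\sigma t}=\frac1{\sqrt{n(1+k)}},\qquad \int\log(\sqrt v-\sigma t)\,d\mu_{sc}(t)=\frac{\log(n(1+k))}2+\frac{p-1}{2(1+k)}.$$
The variable $\partial_v\log D$ is bounded by $C$. By the first integral, it equals $bp/(p+k)+o(1)$ in probability. Using (9), we get
$$(\log\rho)'(v)=-\frac{bk}{p+k}+o(1). \tag{10}$$
Since $k/(p+k)>2\Delta_p$, this proves (b).

(c) Semicircle convergence and the tightness in (a) give
$$\log\rho(v)=\log f(v)+\beta N\int\log(\sqrt v-\sigma t)\,d\mu_{sc}(t)+o(N). \tag{11}$$
By Stirling's formula, the right side is $bn\,h(k)+O(p\log d+\log v)+o(N)$. At $v=u_0$ we have $k=\kappa$, so $\log\rho(u_0)=o(u_0)$. Together with (10) and (a), this shows that $u_*$ exists and that $u_*\sim u_0$.

For $v\sim u_0$ we have $k/(p+k)=\alpha+o(1)$. This follows by continuity if $p$ is fixed, and both sides tend to $1$ if $p\to\infty$. Hence $\rho(u_*+t)/\rho(u_*)=e^{-b\alpha t}+o(1)$ for bounded $t$. By (b), this ratio is at most $e^{-bt/5}$ for $t\geq 0$. Since $\int_{u_*}^\infty\rho\to1$, claim (c) follows.

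(d) On $\mathcal G$, every eigenvalue of $\sqrt v-H$ is at least $\tau\sqrt v$. The same then holds for its Schur complements, so
$$D(v)\ge(\tau\sqrt v)^{\beta p}\det(\sqrt v-H')\quad\text{on }\mathcal G.$$
Define $D'$ from $H'$ as $D$ was defined from $H$. Inequality (9) also holds for $D'$. Hence, eventually,
$$\mathbb E\det\nolimits_+(\sqrt v-H')\le\mathbb ED'\le2\,\mathbb E[\det(\sqrt v-H')\mathbf 1_{\mathcal G}].$$
Combining the two displays proves (d). ∎

## 4. An inequality for two critical points

For $x\in X$ put
$$q_i=|\langle x_i,y_i\rangle|^2,\qquad s_i=1-q_i,\qquad r_i=1-\prod_{j\ne i}q_j,\qquad \omega=\prod_i\sqrt{q_i}.$$
For each $x$ we label the factors so that $q_1\le\dots\le q_p$. In this section assume $0<q_i<1$, and define
$$\mathcal L=\sum_i\log\frac{r_i}{s_i}.$$
We have $r_1\ge s_2$, $r_2\ge s_1$ and $r_i\ge1-q_i^{i-1}$. Therefore
$$\mathcal L\ge\sum_{i\ge3}\log(1+q_i+\dots+q_i^{i-2})\ge0. \tag{12}$$

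Choose phases and unit vectors $y_i'\perp y_i$ so that $x_i=\sqrt{q_i}\,y_i+\sqrt{s_i}\,y_i'$. Put $x_i'=\sqrt{s_i}\,y_i-\sqrt{q_i}\,y_i'$.

The *special coordinates* of the jet at $x$ are $T(x)$ and the $p$ values obtained by replacing one $x_i$ with $x_i'$. Define the special coordinates at $y$ in the same way. The cross-covariance of these two vectors is the symmetric matrix, indexed by $0,\dots,p$,
$$K=\omega\big(ww^{\mathsf T}-\operatorname{diag}(0,q_1^{-1},\dots,q_p^{-1})\big),\qquad w_0=1,\quad w_i=\sqrt{s_i/q_i}.$$

**Lemma 4.** Fix $\delta>0$. On the set $\{\sum_{i\ge3}s_i>\delta\}$, the jet of $T^v$ is nondegenerate and $\|K\|\le1-c(\delta)$.

**Proof.** Let $J_x$ be the span of the product tensors that differ from $x_1\otimes\dots\otimes x_p$ in at most one factor. The jet at $x$ is the restriction of $T$ to $J_x$. So it suffices to bound the least angle between $J_x$ and $J_y$ from below.

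Group the factors by their index modulo $3$. Each group has $\sum s_i\ge\delta/3$, and hence squared overlap at most $e^{-\delta/3}$. Treating each group as a single factor only enlarges $J_x$ and $J_y$. We may therefore assume that there are three factors, each with $q_i\le e^{-\delta/3}$.

In each factor, choose a basis containing $x_i$ and $y_i$. Then $J_x$ is spanned by the basis tensors with at least two $x$-factors, and $J_y$ by those with at least two $y$-factors. Thus $J_x\cap J_y=0$.

A pair of tensors from $J_x$ and $J_y$ involves at most four vectors in each factor. Compactness in $(\mathbb F^4)^{\otimes3}$ now gives a uniform angle. The argument also covers the case where some $q_i\in\{0,1\}$. ∎

The next lemma shows that the entropy cost $\mathcal L$ controls the attraction between two high critical points. The threshold $E_p^\sharp$ appears in Subag's analysis [10] of the symmetric model, which has a single overlap.

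**Lemma 5.** Suppose $\|K\|<1$, and put $\Delta=\max\{0,\,1-[(I+K)^{-1}]_{00}\}$. Then
$$\Delta\le\Delta_p\qquad\text{and}\qquad 2E_p^\sharp\,\Delta\le\mathcal L .$$

**Proof.** By the variational formula for a Schur complement, $1/[(I+K)^{-1}]_{00}=1+\theta$, where
$$\theta=\min_{\xi\in\mathbb R^p}\Big[\omega\Big(1+\sum_{i\ge1}w_i\xi_i\Big)^2+\sum_{i\ge1}\Big(1-\frac\omega{q_i}\Big)\xi_i^2\Big].$$
If some $q_i\le\omega$, take $\xi_i=-1/w_i$ and all other coordinates zero. This gives $\theta\le0$, so $\Delta=0$, and (12) finishes the proof.

Otherwise $q_i>\omega$ for all $i$, and minimising gives
$$\frac1\Delta=1+\frac1\omega+\sum_i\frac{1-q_i}{q_i-\omega}.$$

*Reduction to equal overlaps.* Put $t_i=-\log q_i$ and $t=\sum_it_i$, so that $0<t_i<t/2$. For fixed $t$, each summand above is convex in $t_i$.

Also $\mathcal L=\sum_i[\phi(t-t_i)-\phi(t_i)]$, where $\phi(s)=\log(1-e^{-s})$. Since $\phi''$ is increasing, these summands are convex on $(0,t/2)$ too.

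Let $q=\omega^{2/p}$. Jensen's inequality gives
$$\frac1\Delta\ge W:=1+q^{-p/2}+\frac{p(1-q)}{q-q^{p/2}},\qquad \mathcal L\ge p\log R,\qquad R:=\frac{1-q^{p-1}}{1-q}\in(1,p-1).$$

*Equal overlaps.* Put $\zeta=q^{(p-2)/2}$. Then $1-q\zeta^2=R(1-q)$, and so
$$R-1=\frac{q(1-\zeta^2)}{1-q},\qquad W=\frac{(1-q)\big(R+(p-1)\zeta\big)}{q\zeta(1-\zeta)}.$$
Two applications of the arithmetic–geometric mean inequality give
$$W(R-1)=\frac{(1+\zeta)\big(R+(p-1)\zeta\big)}\zeta\ge4\sqrt{R(p-1)}.$$
By convexity of $\sinh$ on $[0,\infty)$,
$$\Delta\le\frac{\sinh(\frac12\log R)}{2\sqrt{p-1}}\le\Delta_p\,\frac{\log R}{\log(p-1)}.$$
Both claims follow. ∎

## 5. Any higher maximum is far away

From now on $v=u_*+O(1)$. Put $\vartheta=(dp^3)^{-5/(2p)}$. Call $x$ *far* if $q_2\cdots q_p\le\vartheta^{p-1}$.

**Proposition 6.** Whp, every local maximum of $|T^v|^2$ with value greater than $v$ is far.

**Proof.**

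*Step 1: there is an absolute $\delta>0$ such that, whp, $|T^v(x)|^2\le v$ whenever $\sum_{i\ge3}s_i\le\delta$.*

Let $\Lambda$ be the maximum of $|T^v|$ over complex unit vectors, also when $\mathbb F=\mathbb R$. Take a $1/(2p)$-net of size at most $(1+4p)^{2d}$ in each complex sphere. Then $\Lambda$ is at most twice the maximum over the product net. A union bound gives, whp,
$$\Lambda\le2\sqrt v+C\sqrt{dp\log p}\le C\sqrt v .$$
Work on this event and on $\mathcal G$.

At any base point $x$, and for every $\lambda\in\mathbb C$, we have $|T^v(x+\lambda z)|\le\Lambda e^{|\lambda|^2|z|^2/2}$. By Cauchy's estimate, the term of degree $k$ in (4) is at most $2\Lambda|z|^k$ in modulus.

At the base point $y$, for $|z|$ below an absolute constant, this gives
$$|T^v(y+z)|\le\sqrt v\Big(1+\frac{1-\tau}2|z|^2+C|z|^3\Big)\le\sqrt v\,(1+|z|^2)^{1/2}\le\sqrt v\prod_i(1+|z_i|^2)^{1/2}.$$
Since $|z|^2=\sum_is_i/q_i$, the claim holds when $\sum_is_i\le\delta_1$, for an absolute $\delta_1>0$.

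Now suppose $\sum_is_i>\delta_1$ and $\sum_{i\ge3}s_i\le\delta\le\delta_1/2$. Then $s_1\ge\delta_1/4$. At $\hat x=(x_1,x_2,y_3,\dots,y_p)$, Cauchy–Schwarz gives
$$|T^v(\hat x)|\le\sqrt v\big(\sqrt{q_1q_2}+(1-\tau)\sqrt{s_1s_2}\big)\le\sqrt v\,(1-\tau\delta_1/4)^{1/2}.$$
Expanding at $\hat x$ gives $|T^v(x)|\le|T^v(\hat x)|+C\sqrt{v\delta}$. A small enough $\delta$ completes Step 1.

*Step 2: a first moment bound on the remaining region.*

Let $O$ be the set of points that are not far and satisfy $\sum_{i\ge3}s_i>\delta$. Let $Z$ count the local maxima of $|T^v|^2$ in $O$ with value greater than $v$. By Lemma 4 we may apply (5), ignoring the null set where some $q_i\in\{0,1\}$.

Besides the special coordinates, the jet at $x$ has $n-1$ coordinates in each factor $i$, in directions orthogonal to both $x_i$ and $y_i$. For $T^v$ these are centred with variance $r_i$. They are independent of each other and of the special coordinates.

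Before conditioning, the special coordinates at $y$ and $x$ have joint covariance $\begin{pmatrix}I&K\\K&I\end{pmatrix}$. The inverse quadratic form, evaluated at $((\sqrt v,0),(a,0))$, equals
$$\tfrac12|\sqrt v+a|^2[(I+K)^{-1}]_{00}+\tfrac12|\sqrt v-a|^2[(I-K)^{-1}]_{00}.$$
Since $[(I-K)^{-1}]_{00}\ge1/(1-\omega)\ge1$, this is at least $(1-\Delta)(v+|a|^2)$. Lemma 4 also gives $\det(I-K^2)^{-b}\le C^p$. Therefore the ratio of $\varphi_x(a,0)$ to the standard Gaussian density at $(a,0)$ is at most
$$C^p\,e^{b\Delta(v+|a|^2)}\prod_ir_i^{-bn}. \tag{13}$$

At a local maximum $x$, the matrix $|a|-H_a$ is positive semidefinite, and its diagonal entries equal $|a|$. Delete the $p$ directions $x_i'$ to obtain $H_a'$. Fischer's inequality gives
$$\det(|a|-H_a)\le|a|^{\beta p}\det\nolimits_+(|a|-H'_a).$$
The entries of $H_a'$ come from evaluating $T$ on tensors orthogonal to $J_x+J_y$. So, given both jets, $H_a'$ has the law of $H'$ in Lemma 3(d).

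Let $d\bar x$ be the uniform probability measure on $X$. Combining (5), (13) and Lemma 3(d),
$$\mathbb EZ\le C^p\int_O\prod_ir_i^{-bn}\int_v^\infty\rho(v')\,e^{b\Delta(v+v')}\,dv'\,d\bar x .$$
By Lemma 3(b,c) and $\Delta\le\Delta_p$, the inner integral is at most $Ce^{2b\Delta v}$. By Lemma 5 and (8), this is eventually at most $Ce^{(1-2\varepsilon)bn\mathcal L}$.

Under $d\bar x$, the unordered overlaps are independent $\mathrm{Beta}(b,bn)$ variables, with density at most $nq^{b-1}(1-q)^{bn-1}$. Integrating over the unordered overlaps gives
$$\mathbb EZ\le(Cn)^p\int_Oe^{-2\varepsilon bn\mathcal L}\prod_iq_i^{b-1}s_i^{-1}\,dq_i .$$
Let $\mathcal L_*=\inf_O\mathcal L$. On $O$ we have $r_i\ge1-e^{-\delta}$, and so
$$e^{-2\varepsilon bn\mathcal L}\le e^{-\varepsilon bn\mathcal L_*}e^{-\varepsilon b\mathcal L}\le e^{-\varepsilon bn\mathcal L_*}\,C^p\prod_is_i^{\varepsilon b}.$$
The remaining integral is at most $C^p$. Thus
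$$\mathbb EZ\le(Cn)^pe^{-\varepsilon bn\mathcal L_*}. \tag{14}$$

*Step 3: $n\mathcal L_*/(p\log d)\to\infty$.*

On $O$ we have $q_i^{i-1}\ge q_2\cdots q_i>\vartheta^{p-1}$ for $i\geq2$. Hence $q_p>\vartheta$, and $q_i>\vartheta^2$ for $i\ge(p+1)/2$. Apply (12) in each of the three regimes.

- If $p$ is fixed, then $\mathcal L_*\ge\log(1+\vartheta)\ge cd^{-5/6}$.
- If $d$ is fixed, then $\vartheta\to1$, so $\mathcal L_*/p\to\infty$.
- If $p,d\to\infty$, then eventually $\vartheta^2\ge\frac12d^{-1/2}$, so $\mathcal L_*\ge cpd^{-1/2}$.

The claim holds in each case. By (14), $\mathbb EZ\to0$. Together with Step 1, this proves the proposition. ∎

## 6. Proof of the limit law

By (7) and Lemma 3(c), $F'\le\rho=O(1)$ on bounded windows around $u_*$. Hence
$$\mathbb P(|M-v|\le\eta)=O(\eta)\qquad(0<\eta\le1). \tag{15}$$
Also $p^2d^{1-p/2}\to0$, because $d^{1-p/2}\le(d^p)^{-1/6}$ and $p\le\log_2(d^p)$.

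**Lemma 7.** The symmetric difference of the events $\{\|T^v\|^2\le v\}$ and $\{M\le v\}$ has probability $o(1)$.

**Proof.** Let $c_j$ be the coefficient of $y_j$ in $x_j$. Then
$$T^v(x)-T(x)=\sqrt v\prod_jc_j-U(x),$$
where $U$ is the part of $T$ determined by its jet at $y$:
$$U(x)=\sum_i\Big(\prod_{j\ne i}c_j\Big)T(y_1,\dots,x_i,\dots,y_p)-(p-1)\Big(\prod_jc_j\Big)T(y).$$
The form $U$ is independent of $T^v$.

First let $x^\circ$ be a maximiser of $|T^v|$, chosen as a measurable function of $T^v$. By Proposition 6, whp either $\|T^v\|^2\le v$ or $x^\circ$ is far. At a far point,
$$\omega\le\vartheta^{p/2}=(dp^3)^{-5/4}=o(1/v),\qquad \mathbb E|U(x)|^2\le(p+1)\vartheta^{p-1}\le2p(dp^3)^{-5/3}=o(1/v).$$
Condition on $T^v$. If $x^\circ$ is far, these bounds give $|T(x^\circ)-T^v(x^\circ)|=o(v^{-1/2})$ in probability. Hence, for each $\eta>0$,
$$\mathbb P(\|T^v\|^2>v,\ M\le v-\eta)\to0 .$$

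Next let $x^*$ maximise $|T|$. By invariance, we may take the $y_j$ to be independent uniform unit vectors, independent of $T$. Given $T$, the $c_j$ are then independent with $\mathbb E|c_j|^2=1/d$.

Let $T_{(i)}$ be the $d\times d^{p-1}$ Gaussian matrix obtained by flattening $T$ along factor $i$. Averaging over $y$ first gives
$$\mathbb E|T(y_1,\dots,x_i^*,\dots,y_p)|^2\le d^{-(p-1)}\,\mathbb E\|T_{(i)}\|_{\rm op}^2\le C .$$
By Cauchy–Schwarz,
$$\sqrt v\ \mathbb E|T^v(x^*)-T(x^*)|\le v\,d^{-p/2}+Cp\sqrt v\,d^{-(p-1)/2}\le Cp^2d^{1-p/2}\to0 .$$
Hence $\mathbb P(M>v+\eta,\ \|T^v\|^2\le v)\to0$. Now use (15) and let $\eta\to0$. ∎

**Lemma 8.** $\mathbb E[D(v)\mathbf 1\{M\le v\}]=(F(v)+o(1))\,\mathbb ED(v)$.

**Proof.** Fix $\eta\in(0,1]$. Let $\Psi$ equal $1$ below $v$, equal $0$ above $v+\eta$, and be linear in between. Let $T_t=tT+\sqrt{1-t^2}\,\tilde T$, where $\tilde T$ is an independent copy of $T$. The Gaussian covariance identity gives
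$$\operatorname{Cov}(D,\Psi(M))=\frac1\beta\int_0^1\mathbb E\big[D\cdot\partial_{Y_t}\log D\cdot2\|T_t\|\,\Psi'(\|T_t\|^2)\big]\,dt .$$
Here $Y_t$ is the gradient of the injective norm at $T_t$. It is a unit product tensor, and by invariance its factors define a uniform point of $X$. Let $q_k$ be the overlaps of these factors with $y$.

Moving $T$ in the direction $Y_t$ changes the block $(i,j)$ of $B$ by a rank one matrix of norm at most $\prod_{k\ne i,j}\sqrt{q_k}$. The total displacement of the eigenvalues of $H$ is at most the nuclear norm of the perturbation. Therefore
$$|\partial_{Y_t}\log D|\le Cu_0^{-1/2}\sum_{i<j}\ \prod_{k\ne i,j}\sqrt{q_k}.$$
The sum has $L^2$ norm at most $p^2d^{1-p/2}$. Where $\Psi'\neq0$, we have $\|T_t\|\le C\sqrt{u_0}$. Cauchy–Schwarz and Lemma 3(a) now give
$$|\operatorname{Cov}(D,\Psi(M))|\le C\eta^{-1}p^2d^{1-p/2}\,\mathbb ED=o(\mathbb ED).$$
By (9) and (15), replacing $\Psi(M)$ with $\mathbf 1\{M\le v\}$ costs $O(\sqrt\eta)\,\mathbb ED$. Let $\eta\to0$. ∎

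**Proof of Theorem 1.** In (7), use (9) to replace the determinant by $D(v)$. Then use (9) and Lemma 7 to replace the event by $\{M\le v\}$. Lemma 8 gives
$$F'(v)=\rho(v)\big(F(v)+o(1)\big). \tag{16}$$
This holds along every sequence $v=u_*+O(1)$. It therefore holds uniformly on $[u_*-A,u_*+A]$ for each fixed $A$.

Put $G(v)=\int_v^\infty\rho$. By (16), $(Fe^G)'=o(1)$ on this window. At its right endpoint,
$$0\le1-F\le G\le e^{-A/8}+o(1).$$
Letting $A\to\infty$ after taking the limit, we obtain $F(v)=e^{-G(v)}+o(1)$ for $v=u_*+O(1)$.

By Lemma 3, both $G(u_*+t)$ and $\chi(u_*+t)$ equal $e^{-b\alpha t}+o(1)$. This proves the formula for $\mathbb P(M\le u)$.

By (16), the density of $b\alpha(M-u_*)$ converges pointwise to $e^{-t}\exp(-e^{-t})$. Scheffé's lemma gives convergence in total variation. The estimate for $u_*$ is Lemma 3(c). ∎

**Proof of Corollary 2.** We have $\|T\|_2^2=d^p(1+O(d^{-p/2}))$ in probability, and $u_*d^{-p/2}\to0$. Hence $d^p\|\psi\|^2-M\to0$ in probability. This gives the limit law and the formula for fixed $p$.

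For $d=2$ we have $f(v)=e^{-v}$, $N=p$ and $\sigma^2/u_*\to0$. Since $\log\rho(u_*)=O(1)$, equation (11) gives $u_*=p\log u_*+o(p)$. As $u_*\sim p\log p$, it follows that
$$u_*=p(\log p+\log\log p+o(1)).$$
This is the formula for qubits. ∎
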